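\documentclass[pra,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Vibrating soap films in air: Bouncing-ball scars as exact normal modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a soap film keeps the bouncing-ball scars of the quantum stadium when the inertia of the surrounding air is included, although the film then no longer obeys the Helmholtz equation. For every film thickness and almost every stretching of the frame, we prove that individual normal modes converge in mean square to sinusoidal patterns confined to the rectangle. We obtain their frequencies to within a vanishing fraction of the mean level spacing. The formula contains a reflection phase due to the air, which equals $\pi/24$ for a film of negligible mass.
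\end{abstract}
\maketitle

\section{Introduction}

A billiard whose trajectories are chaotic may still have quantum states that follow its periodic orbits. These states, known as scars \cite{heller}, are a central topic of quantum chaos, and they can be sought in any wave system governed by the Helmholtz equation. Arcos \emph{et al.} \cite{arcos} photographed them on soap films spanning stadium-shaped wires. They explained the patterns by treating the film as an ideal membrane, noting that this neglects the air.

The air is not a small correction. It is known to supply much of the inertia of a vibrating film \cite{air}, and it couples every point of the film to every other. The equation for the amplitude is therefore nonlocal, and its variables do not separate even in a rectangle. The identity of equations on which the analogy rests is lost, and one has to ask whether the scars survive.

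The purpose of this paper is to prove that the bouncing-ball scars do survive, however heavy the air loading, and to give their shape and frequency. To our knowledge, scarred normal modes have not been established before for a fluid-loaded membrane.

Section II recalls what is known for the stadium billiard. In Sec.~III we describe the film in air and state the result. Section IV solves the reflection at a straight wire, and Secs.~V--VII contain the rest of the proof. The conclusions list what remains open.

\section{The classical and the quantum stadium}

We measure lengths in units of the half-width $r$ of the frame and consider the regions
\begin{equation}
\Omega_s=\{|y|<1,\ |x|<s(L+\sqrt{1-y^2})\}.
\end{equation}
For $s=1$ this is the Bunimovich stadium, and other values of $s$ stretch it along its axis. The billiard is ergodic when $1<s<(4-2\sqrt2)^{1/2}$ and $L>2s\sqrt{s^2-1}$ \cite{ergodic}. For the proportions $L=1/2$ used in Ref.~\cite{arcos}, this includes $1<s<1.029$. The bouncing-ball orbits run between the two straight sides and have measure zero in phase space.

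In an ergodic billiard almost all eigenfunctions spread uniformly \cite{qe}. Bouncing-ball states have long been expected to be exceptions, on numerical and semiclassical grounds \cite{bai,physics}. Hassell \cite{hassell} proved that for $s=1$ and almost every $L$ some sequence of eigenfunctions gives positive weight to these orbits. Li and Liu \cite{liliu} showed that the nonuniformity is visible in position space.

The closest result to ours is that of Li and Zworski \cite{lz}. For almost every $s$ they find a sequence of eigenfunctions whose mass outside any neighborhood of the rectangle tends to zero. They point out that they do not obtain convergence of individual eigenfunctions to a bouncing-ball pattern. All these results concern the Helmholtz equation.

\section{Soap film in air}

Let the film have tension $T$ and uniform mass $\varrho_f$ per unit area. It spans a thin wire in the plane $z=0$, in incompressible, inviscid air of density $\varrho_a$. Let $u$ be the amplitude of a small vibration of angular frequency $\omega$, and $-\nabla\varphi$ the displacement of the air. The potential $\varphi$ is odd in $z$, so it vanishes on the part of the plane outside the frame. Its value $\varphi_0$ just above the film is proportional to the pressure jump. The normal modes are thus the finite-energy solutions of
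\begin{equation}\label{model}
\begin{aligned}
-\nabla^2u&=\lambda(mu+\varphi_0)\ \text{ in }\Omega_s, & u&=0\ \text{ on the wire},\\
\nabla^2\varphi&=0\ \text{ for }z>0, & -\partial_z\varphi&=u\ \text{ on }\Omega_s,\qquad \varphi_0=0\ \text{ outside }\Omega_s,
\end{aligned}
\end{equation}
where $\lambda=2\varrho_ar^3\omega^2/T$ and $m=\varrho_f/2\varrho_ar$. Plane waves of wave number $k$ satisfy
\begin{equation}\label{disp}
\lambda=\theta k^3,\qquad \theta=1/(1+mk).
\end{equation}
The number $\theta$ is the fraction of the inertia carried by the air. We use Eq.~(\ref{disp}) to assign a wave number to every frequency.

As an illustration, take $r=0.035$ m and $478$ Hz, as in Fig.~6(e) of Ref.~\cite{arcos}. Assume a water film $1\,\mu$m thick, $T=0.06$ N/m and $\varrho_a=1.2$ kg/m$^3$. Then $k\approx27$ and $\theta\approx0.75$, whereas the ideal membrane would give $k\approx14$.

The air also changes the reflection at the wire. Put $\mu=\sqrt{1-\theta}$ and
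\begin{equation}\label{phase}
K(\xi)=\xi+\frac{\theta}{1+\xi},\qquad
\alpha(\eta)=\frac\eta\pi\int_0^\infty\frac{\ln[K(\xi)/K(\eta)]}{\xi^2-\eta^2}\,d\xi,\qquad
\Theta(\theta)=\arctan\frac{\tan\alpha(\mu)}{\mu}-\alpha(1).
\end{equation}
At $\theta=1$ the last expression is understood as a limit. We shall see that $\Theta$ is the reflection phase. It is continuous and bounded, tends to zero as $\theta\to0$, and equals $\pi/24$ at $\theta=1$. For each integer $n\ge1$, let $k_n$ be the smallest positive solution of
\begin{equation}\label{quant}
k_n+\Theta\big(1/(1+mk_n)\big)=n\pi .
\end{equation}

\begin{theorem}
Fix $L>0$, an integer $\ell\ge1$ and a compact interval $J\subset(0,\infty)$. There are constants $C,\gamma>0$ with the following property. For every $m\ge0$ and every $n$, and for all $s\in J$ outside a set $B_n$ of measure at most $Cn^{-\gamma}$, Eq.~(\ref{model}) has a normal mode $u$ with wave number $k$ such that
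\begin{align}
\Big\|\,u-{\bf 1}_{|x|<sL}\,\sin\frac{\ell\pi x}{sL}\,\sin k_ny\,\Big\|_{L^2(\Omega_s)}&\le Cn^{-\gamma},\label{shape}\\
\big|\,k^2-k_n^2-(\ell\pi/sL)^2\big|&\le Cn^{-\gamma}.\label{freq}
\end{align}
In particular, for any given thickness and almost every $s$, such modes exist for all $n$ outside a set of density zero.
\end{theorem}

The mean level spacing in $k^2$ is bounded below (Sec.~V), so Eq.~(\ref{freq}) locates the mode within a vanishing fraction of it. The phase cannot be omitted: for $m=0$, replacing $k_n$ by the membrane value $n\pi$ misplaces $k^2$ by about $n\pi^2/12$.

The proof keeps the air as a second field, which makes the problem local and linear in $s^{-2}$. Averaging over the stretching then shows that an explicit trial state lies almost entirely in a narrow frequency window. Finally we show that this window usually holds a single mode. The use of a shape parameter is Hassell's idea \cite{hassell}, and the stretching is the one used by Li and Zworski \cite{lz}.

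\section{Reflection at the wire}

We first consider a half-plane film $X>0$, with coordinates $(X,Z)$ scaled by the wave number and $R=(X^2+Z^2)^{1/2}$. Wiener--Hopf solutions of such edge problems are classical in structural acoustics \cite{acoustics}, and we claim no novelty for the method. We follow the form used by Kwa\'snicki \cite{kw} for nonlocal operators, since we need bounds uniform in $\theta$.

\begin{lemma}\label{edge}
For $0<\theta\le1$ there is a harmonic function $\Phi$ on $Z>0$, vanishing on $\{Z=0,X<0\}$, such that $U(X)=-\partial_Z\Phi(X,0)$, $X>0$, satisfies
\begin{equation}\label{ode}
-U''-\mu^2U=\theta\,\Phi(X,0),\qquad U(0)=0 .
\end{equation}
Moreover $\Phi={\bf 1}_{X>0}\,e^{-Z}\sin(X+\Theta)+\Phi_1$, where
\begin{equation}\label{tail}
|\nabla^j\Phi_1|\le CR^{-j}\min(R^{-1/2},\theta^{-1/2}R^{-1})\qquad(R\ge1,\ X\ne0,\ j\le2).
\end{equation}
For $R\le1$ the functions $\Phi$, $R^{1/2}\nabla\Phi$, $U$ and $U'$ are bounded. All bounds are uniform in $\theta$.
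\end{lemma}

\begin{proof}
Let $\theta<1$. The case $\theta=1$ follows by passing to the limit, the bounds being uniform. Since $0\le\xi K'/K\le1$, we have $0<\alpha\le\pi/4$. For ${\rm Re}\,\zeta>0$ define
\[
K_+(\zeta)=\exp\Big(\frac1\pi\int_0^\infty\frac{\zeta\ln K(\xi)}{\zeta^2+\xi^2}\,d\xi\Big).
\]
This function is positive on the real axis and has boundary values $K_+(\pm i\xi)=K(\xi)^{1/2}e^{\pm i\alpha(\xi)}$. The function $2\ln|K_+|$ is the Poisson integral of $\ln K(|\xi|)$, and $K(\xi)$ is comparable to $|\theta+i\xi|$. Hence $|K_+(\zeta)|$ is comparable to $|\theta+\zeta|^{1/2}$.

Put $\alpha_*=\Theta+\alpha(1)$ and $Q(\xi)=\xi^3-\mu^2\xi-\theta=(\xi^2-1)K(\xi)$, and let
\[
P(\xi)=\frac{K(1)^{1/2}(\cos\alpha_*+i\xi\sin\alpha_*)}{(1-\xi^2)K_+(i\xi)},\qquad
N(\xi)=K(1)^{1/2}(\cos\alpha_*+i\xi\sin\alpha_*)K_+(-i\xi).
\]
These are analytic in the lower and upper half-planes, respectively. The function $P$ is real on the negative imaginary axis, and $N$ on the positive one. For $\xi>0$ we have $P=-N/Q$, which continues $P$ to ${\rm Re}\,\xi>0$ with a single pole at $\xi=1$. The definition of $\Theta$ says exactly that $N(\mu)$ is real. We set
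\[
\Phi={\rm Re}\,\frac1\pi\int_0^\infty P(\xi)\,e^{\xi(iX-Z)}\,d\xi ,
\]
with the contour passing below the pole.

Turn the contour to the ray $\arg\xi=\pi/4$ if $X>0$, and to $\arg\xi=-\pi/4$ if $X<0$. In the first case the pole contributes $e^{-Z}\sin(X+\Theta)$. On the rays,
\[
|P|\le C(1+|\xi|)^{-1}(\theta+|\xi|)^{-1/2},\qquad |e^{\xi(iX-Z)}|\le e^{-|\xi|R/\sqrt2}.
\]
This gives Eq.~(\ref{tail}) and the bounds on $\Phi$ and $\nabla\Phi$.

For $Z=0$ and $X<0$, turning the contour to the negative imaginary axis gives $\Phi=0$. For $X>0$, forming $-U''-\mu^2U-\theta\Phi$ replaces $P$ by $QP=-N$. Turning to the positive imaginary axis then gives zero, which proves the differential equation. That equation in turn bounds $U$ and $U'$ on $(0,1)$.

Finally, the integrand for $U$ contains
\[
\xi P=\frac{N(\mu)-N}{\xi^2-\mu^2}+\frac{\theta P-N(\mu)}{\xi^2-\mu^2},
\]
and both terms are regular at $\xi=\mu$. The first is real on the positive imaginary axis, so it contributes nothing for $X>0$. The second is $O(\xi^{-2})$, so its contribution is continuous at $X=0$. It vanishes there, because this term is real on the negative imaginary axis. Thus $U(0)=0$.
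\end{proof}

As $\theta\to0$, both $\alpha(\mu)$ and $\alpha(1)$ tend to $\pi/4$, so $\Theta\to0$. For $\theta=1$ we have $K(1/\xi)=K(\xi)/\xi$, and dominated convergence gives the limit of $\alpha(\mu)/\mu$:
\[
\alpha(1)=\frac1\pi\int_0^1\frac{-\ln\xi}{1-\xi^2}\,d\xi=\frac\pi8,\qquad
\lim_{\theta\to1}\frac{\alpha(\mu)}\mu=\frac1\pi\int_0^\infty\ln\frac{1+\xi+\xi^2}{1+\xi}\,\frac{d\xi}{\xi^2}=\frac1{\sqrt3}.
\]
Therefore $\Theta(1)=\pi/6-\pi/8=\pi/24$.

\section{The stretched frame}

We look for modes odd in $x$ and $y$, and replace $x$ by $sx$. The film becomes the fixed quadrant $\Omega=\{0<x<L+1,\ 0<y<w(x)\}$, with $w=1$ for $x\le L$ and $w=[1-(x-L)^2]^{1/2}$ beyond. The air fills the octant $x,y,z>0$. The parameter $\sigma=s^{-2}$ ranges over a compact interval $I$, and $\nabla_\sigma$ is the gradient with $\partial_x$ replaced by $\sqrt\sigma\,\partial_x$.

From now on $k=k_n$ is large, $\theta=1/(1+mk)$, and the constants $C,c$ depend only on $L$, $\ell$ and $I$. We write
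\[
a=(1-\theta)k^2,\qquad b^2=\theta k^3,\qquad \phi=b\varphi,\qquad \nu=\lambda/b^2,\qquad E=\nu k^2 .
\]
A state is a real pair $\Psi=(u,\phi)$ with square-integrable gradients. Here $u$ vanishes on $\partial\Omega$, and $\phi$ vanishes on $x=0$, on $y=0$, and on $z=0$ outside $\Omega$. Define the quadratic forms
\[
\M(\Psi)=k^{-2}\big(a\|u\|^2+2b\langle u,\phi_0\rangle-\|\nabla_\sigma\phi\|^2\big),\qquad
q_E(\Psi)=\|\nabla_\sigma u\|^2-E\M(\Psi),\qquad
D(\Psi)=\|\partial_xu\|^2+\|\partial_x\phi\|^2 .
\]
The same letters denote the associated bilinear forms. Equation (\ref{model}) says that $q_E(\Psi,\cdot)=0$. We regard the slice $\Psi(x)$ as a vector in $L^2(0,1)\oplus L^2(\mathbb R_+^2)$, extending $u$ by zero. Then
\begin{equation}\label{holder}
\Psi(0)=0,\qquad \|\Psi(x)-\Psi(x')\|\le|x-x'|^{1/2}D(\Psi)^{1/2}.
\end{equation}

Maximizing $\M$ over $\phi$ solves the equations for the air. The maximum defines a norm $\|u\|_M^2\le Ck\|u\|^2$, analytic in $\sigma$. The modes are the eigenfunctions of $\|\nabla_\sigma u\|^2$ relative to this norm. They form a basis $u_j$, orthonormal for $M$ and with orthogonal gradients, and $E_j\ge c/k$. They can be followed analytically in $\sigma$ \cite{kato}.

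For any state $V$ with film component $u_V$ we have $\M(V,\Psi_j)=\langle u_V,u_j\rangle_M$. Also
\begin{equation}\label{norms}
\|\nabla_\sigma u_j\|^2=E_j,\qquad\|\nabla_\sigma\phi_j\|\le k,\qquad\|u_j\|^2\le\max(1,E_j/k^2).
\end{equation}
The last bound follows by inserting $\phi=(b/k)u\,e^{-kz}$ in $\M$, which gives
\[
\|u\|_M^2\ge(1+\theta/2)\|u\|^2-\theta\|\nabla_\sigma u\|^2/2k^2 .
\]

At most $Ck^2$ levels lie below $2k^2$. To see this, let $u$ have zero mean on every square of a grid of side $d/k$. The Poincar\'e and trace inequalities on squares and cubes give
\[
\|u\|\le Cdk^{-1}\|\nabla u\|,\qquad |\langle u,\phi_0\rangle|\le C(d/k)^{1/2}\|u\|\,\|\nabla\phi\| .
\]
Hence $\|u\|_M\le Cdk^{-1}\|\nabla_\sigma u\|$, and the minimax principle proves the claim for a small fixed $d$.

The next lemma is a form of spectral averaging \cite{simon}.

\begin{lemma}\label{avg}
The levels increase with $\sigma$, with $E_j'=D_{E_j}(\Psi_j)$, where $D_E=\|\partial_xu\|^2+\nu\|\partial_x\phi\|^2$. Let $\Lambda$ be a linear functional, independent of $\sigma$, with $|\Lambda(\Psi)|\le\beta D(\Psi)^{1/2}$. Then for every function $G\ge0$,
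\begin{equation}\label{average}
\int_Id\sigma\sum_jG(E_j)\,\Lambda(\Psi_j)^2\le\beta^2\int_{c/k}^\infty G(E)\max(1,k^2/E)\,dE .
\end{equation}
\end{lemma}

\begin{proof}
The form $q_E$ is affine in $\sigma$, with slope $D_E$. Differentiate $q_{E_j}(\Psi_j,\cdot)=0$ and evaluate it on a mode $\Psi_i$ with the same $\sigma$ and $E$. This gives $D_E(\Psi_j,\Psi_i)=E_j'\delta_{ij}$. If two branches reach the same $E$ at different values $\sigma_i\ne\sigma_j$, subtracting their equations gives $(\sigma_i-\sigma_j)D_E(\Psi_i,\Psi_j)=0$.

Thus all modes that reach a given $E$ are orthogonal for $D_E$. Changing variables from $\sigma$ to $E$ on each branch, the left side of Eq.~(\ref{average}) becomes
\[
\int dE\,G(E)\sum_j\frac{\Lambda(\Psi_j)^2}{D_E(\Psi_j)},
\]
with the sum over these modes. Bessel's inequality and $D\le\max(1,k^2/E)D_E$ finish the proof.
\end{proof}

We write $O_*(\beta)$ for a polynomial in $\sigma$ of bounded degree whose coefficients are functionals bounded by $C\beta D^{1/2}$. Equation (\ref{average}) applies to such expressions, up to a constant.

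\section{Trial states}

Consider a pair $\psi=(v(y),f(y,z))$ on one slice. Suppose that it obeys the vanishing conditions of Sec.~V and that $-\partial_zf=bv$ on the film. Define
\[
h\psi=(-v''-av-bf_0,\ -\nabla^2f).
\]
If $V=G(x)\psi$ is a state, where $\psi$ may depend on $x$, Green's formula gives
\begin{align}
q_{k^2}(V,\Psi)&=\sigma\langle\partial_xV,\partial_x\Psi\rangle+\int G\,\langle h\psi,\Psi(x)\rangle\,dx,\label{gq}\\
k^2\M(V,\Psi)&=\int G\,\big[\langle av+bf_0,u\rangle+\langle\nabla^2f,\phi\rangle\big]dx-\sigma\langle\partial_x(Gf),\partial_x\phi\rangle.\label{gm}
\end{align}
Let ${\bf e}=(\sin ky,0)$.

\begin{lemma}\label{strip}
On the slice of width one there are such pairs $\psi=(v,f)$ and $\tilde\psi$ for which the four functions
\[
h\psi,\qquad v-\sin ky,\qquad k^{-2}bf_0-\theta\sin ky,\qquad h\tilde\psi+\psi-(1+\theta/2){\bf e}
\]
have $L^2$ norm at most $Ck^{-1/3}$. The pair $\psi$ is supported in $y,z\le2$, with $\|\psi\|\le C$ and $\|\nabla\psi\|\le Ck$. Also $\|\tilde\psi\|\le Ck^{-2}$, and the air component of $\tilde\psi$ vanishes at $z=0$.
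\end{lemma}

\begin{proof}
We glue two exact solutions, as in Ref.~\cite{kkms}. With $X=k(1-y)$ and $Z=kz$, let
\[
\psi_0=\sin ky\,\big(1,(b/k)e^{-kz}\big),\qquad \psi_1=(-1)^{n+1}\big(U,(b/k)\Phi\big).
\]
Both are annihilated by $h$. By Eq.~(\ref{quant}), their difference for $y<1$ comes only from $\Phi_1$. Put
\[
\psi=\chi(z)\,[\chi_0(y)\psi_0+\chi_1(y)\psi_1].
\]
The smooth cutoff $\chi$ is one for $z\le1$ and zero for $z\ge2$. The cutoffs $\chi_0,\chi_1$ are supported in $[0,2/3]$ and $[1/3,2]$, and add up to one on $[0,3/2]$.

Apart from exponentially small terms, derivatives of the cutoffs meet only the remainder $\Phi_1$, at $R\ge k/3$. Since $b/k=\sqrt{\theta k}$, Eq.~(\ref{tail}) shows that the corresponding terms and their gradients are $O(k^{-1/2})$ there. Hence $\|h\psi\|\le Ck^{-1/2}$. Integrating the bounds of Lemma \ref{edge} gives $\|\psi-{\bf 1}_{y<1}\psi_0\|^2\le Ck^{-1}\ln k$, as well as the estimates on $f_0$ and $\nabla\psi$.

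Next let $\chi_2(y)$ fall smoothly from one to zero on $[1-2/k,1-1/k]$, and put
\[
\tilde\psi=\frac{\chi_2(y)\sin ky}{2k^2}\,\big(1,-bze^{-kz}\big).
\]
Where $\chi_2=1$, differentiation gives $h\tilde\psi+\psi_0=(1+\theta/2){\bf e}$. The remaining layer has width $2/k$ and contributes $O(k^{-1/2})$ in norm.
\end{proof}

For $p=1,2,\dots$ let $\kappa_p=p\pi/L$ and $F_p(x)={\bf 1}_{x<L}\sin\kappa_px$, and define
\[
\hat u_p=\int_\Omega u\,F_p(x)\sin ky\,dx\,dy,\qquad e_p(\sigma)=(1+\theta/2)\,\sigma\kappa_p^2 .
\]

\begin{lemma}\label{trial}
There are states $V_p$ such that the overlaps $c_{pj}=\M(V_p,\Psi_j)$ satisfy
\begin{equation}\label{overlap}
c_{pj}=(\hat u_j)_p+O_*(p^3k^{-1/11}),\qquad (E_j-k^2-e_p)\,c_{pj}=O_*(p^5k^{-1/11}),
\end{equation}
where the error terms are evaluated on $\Psi_j$. Moreover $\sum_jc_{\ell j}^2\ge L/5$.
\end{lemma}

\begin{proof}
The state $F_p\psi$ has a kink at $x=L$. We cancel it by a term that follows the narrowing of the cap, in the spirit of the adiabatic approximation \cite{bai}. The pair
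\[
\psi^w=\big(v(y/w),\,wf(y/w,z/w)\big)
\]
is admissible on a slice of width $w$, and $\|\partial_w\psi^w\|\le Ck$. Apart from the rescaled $h\psi$, the pair $h\psi^w$ has only the film component $(w^{-2}-1)av+(w^{-2}-w)bf_0$, evaluated at $y/w$. For $w$ near one, Lemma \ref{strip} therefore gives, in $L^2$,
\begin{equation}\label{narrow}
h\psi^w=(1-w)k^2\big[(2+\theta){\bf e}+O(k^{-1/3})+O(k(1-w))\big]+O(k^{-1/3}).
\end{equation}

Let $t=k^{-6/11}$. Choose nonnegative smooth bumps $G_-$ on $(L-t,L)$ and $G_+$ on $(L,L+t)$, with fixed profiles and normalized by
\[
\int G_-\,dx=1,\qquad k^2\int(1-w)G_+\,dx=1 .
\]
Then $G_+=O(k^{-2}t^{-3})$. On its support $|w'|\le Ct$ and $k(1-w)\le kt^2=k^{-1/11}$. Hence
\[
\|\partial_x(G_+\psi^w)\|\le Ck^{-2}t^{-7/2}=Ck^{-1/11},\qquad \|\partial_x(G_-\tilde\psi)\|\le Ck^{-2}t^{-3/2}.
\]
Equations (\ref{holder}), (\ref{gq}) and (\ref{narrow}) now give
\begin{align*}
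q_{k^2}(G_+\psi^w,\Psi)&=(2+\theta)\langle{\bf e},\Psi(L)\rangle+O_*(k^{-1/11}),\\
q_{k^2}(G_-\tilde\psi,\Psi)&=\langle(1+\theta/2){\bf e}-\psi,\Psi(L)\rangle+O_*(k^{-1/11}).
\end{align*}
An integration by parts in $x$ gives
\[
q_{k^2}\big(F_p(\psi+\sigma\kappa_p^2\tilde\psi),\Psi\big)=e_p\hat u_p+(-1)^p\sigma\kappa_p\langle\psi,\Psi(L)\rangle+O_*(p^3k^{-1/3}).
\]
The terms at $x=L$ therefore cancel for
\[
V_p=F_p(\psi+\sigma\kappa_p^2\tilde\psi)+(-1)^p\sigma\kappa_p\big(G_-\tilde\psi-\tfrac12G_+\psi^w\big).
\]
Using also Eq.~(\ref{gm}), we find for every state $\Psi$ that
\[
q_{k^2}(V_p,\Psi)=e_p\hat u_p+O_*(p^3k^{-1/11}),\qquad \M(V_p,\Psi)=\hat u_p+O_*(p^3k^{-1/11}).
\]
Since $q_{k^2}(V_p,\Psi_j)=(E_j-k^2)c_{pj}$, this proves Eq.~(\ref{overlap}). Finally $D(V_\ell)\le C$, so
\[
\sum_jc_{\ell j}^2=\|u_{V_\ell}\|_M^2\ge\M(V_\ell)=L/4+o(1).\qedhere
\]
\end{proof}

\section{Individual modes}

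We introduce a small length $\ep$. The symbol $C_\ep$ stands for $C\ep^{-n_0}$, where the absolute exponent $n_0$ is large enough for the finitely many estimates below. We fix $\ep$, $\tau$ and $\delta$ by
\begin{equation}\label{par}
\tau=\ep^{2n_0+2},\qquad\delta=\ep\tau^2,\qquad\ep\delta^2=k^{-2/11}.
\end{equation}
All three are negative powers of $k$, with $C_\ep\sqrt\tau\le C\ep$ and $\tau^2k\ge1$. The window is
\[
\W(\sigma)=\{j:\ |E_j-k^2-e_\ell(\sigma)|\le\delta\}.
\]
A mode in the window is called slow if $D(\Psi_j)\le\tau^2k^2$, and fast otherwise. Its wave number $k_j$ solves $k_j^2=\nu(a+b^2/k_j)$, so
\begin{equation}\label{kj}
k_j^2=k^2+\frac{E_j-k^2}{1+\theta/2}+O(k^{-2})=k^2+\sigma\kappa_\ell^2+O(\delta).
\end{equation}

\begin{lemma}\label{slow}
Let ${\bf p}$ be the vector field $(0,F_\ell(x)\cos ky)$. There is a quantity $S(u)\ge0$ such that every slow mode satisfies
\begin{equation}\label{grad}
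\|k^{-1}\nabla_\sigma u-(4\hat u_\ell/L)\,{\bf p}\|^2\le C\big(\ep+S(u)\big),
\end{equation}
and
\begin{equation}\label{Savg}
\int_Id\sigma\sum_{j\in\W}S(u_j)\le C\ep .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: little energy lies in the cap or along the wire.} We use a virial identity, as in Ref.~\cite{bhw}. Let $Y=(Y_1,Y_2)(x,y)$ be a bounded vector field with bounded first and second derivatives. Suppose that it is tangent to the wire and to both axes, and vanishes for $x\ge L+2$.

Composing the mode $\Psi$ with the flow of $Y$ gives states $\Psi^t$, and
\[
q_E(\Psi^t)=q_E(\Psi^t-\Psi)\ge-E\|u^t-u\|_M^2=O(t^2).
\]
Thus the differentiable function $q_E(\Psi^t)$ has zero derivative at $t=0$. By a change of variables, that derivative is the sum of
\[
2\int\partial_yY_2\,(\partial_yu)^2+2\nu\int\partial_yY_2\,(\partial_y\phi)^2,
\]
of terms with a factor $\partial_xu$ or $\partial_x\phi$, and of the density of $q_E$ integrated against $-{\rm div}\,Y$. The identity $q_E(\Psi,\Psi\,{\rm div}\,Y)=0$ converts this last term into integrals of $\Psi\,\nabla_\sigma\Psi\cdot\nabla_\sigma{\rm div}\,Y$. By Eqs.~(\ref{holder}) and (\ref{norms}),
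\begin{equation}\label{virial}
\Big|\int\partial_yY_2\,(\partial_yu)^2+\nu\int\partial_yY_2\,(\partial_y\phi)^2\Big|\le C\|Y\|_{W^{2,\infty}}\,kD^{1/2}.
\end{equation}

First take $Y=\chi(x)(x-L)_+^2\,\big(-\zeta^2,(x-L)\zeta\big)$. Here $\chi=1$ for $x\le L+1$, and $\zeta(y)$ is smooth, nondecreasing, equal to $y$ on $[0,1]$ and constant beyond $2$. Then $\partial_yY_2\ge0$ everywhere, and $\partial_yY_2\ge\ep^3$ on the film for $x\ge L+\ep$.

Next take $Y=\big(0,\chi(x)\zeta(y/w(x))\big)$, now with $\chi$ falling from one to zero on $[L+1/4,L+1/2]$. Choose $\zeta(0)=\zeta(1)=0$, with $\zeta'\ge-C$ everywhere, $\zeta'\ge1/\ep$ on $[1-\ep,1]$, and $\zeta$ constant beyond $2$.

With $\Omega_\ep=(0,L+\ep)\times(0,1-\ep)$, the two choices together give
\begin{equation}\label{outside}
k^{-2}\|\partial_yu\|^2_{L^2(\Omega\setminus\Omega_\ep)}\le C\ep+C_\ep\tau\le C\ep .
\end{equation}

\emph{Step 2: away from the wire, the Helmholtz equation is recovered.} Extend the mode by oddness. By elliptic regularity it is smooth up to $z=0$ inside the frame. Write $\Delta_\sigma=\sigma\partial_x^2+\partial_y^2$ and $\beta=\nu b^2/k_j$, and consider the function
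\[
g=-\partial_z\phi-k_j\phi ,
\]
which solves the same Laplace equation as $\phi$. On the film, the equations of motion say that $\phi$ is annihilated by
\[
(-\partial_z)^3-\nu a(-\partial_z)-\nu b^2=(\partial_z^2-k_j\partial_z+\beta)(-\partial_z-k_j).
\]
They also give $g_0=bu-k_j\phi_0$. Hence, on the film,
\begin{equation}\label{coercive}
-\Delta_\sigma g-k_j\partial_zg+\beta g=0,\qquad (\Delta_\sigma+k_j^2)u=\mathcal R:=\beta g_0/b .
\end{equation}

The first of these is a coercive boundary condition. Let $\chi(x,y,z)$ be a cutoff whose trace on $z=0$ is supported inside the film. Multiplying by $\chi^2g$ and integrating gives
\[
k_j\|\nabla_\sigma(\chi g)\|^2+\|\nabla_\sigma(\chi_0 g_0)\|^2+\beta\|\chi_0g_0\|^2=k_j\|g\nabla_\sigma\chi\|^2+\|g_0\nabla_\sigma\chi_0\|^2 .
\]
For cutoffs on the scale $\ep$, the right side is at most $C_\ep k^3(1+D)$. This follows from Eqs.~(\ref{holder}) and (\ref{norms}) and the trace inequality $\|\phi_0\|^2\le2\|\phi\|\,\|\partial_z\phi\|$.

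The same identity holds for the derivatives of $g$ in $x$ and $y$. With nested cutoffs, each left side bounds the next right side. Since $\mathcal R^2=(\nu/k_j)\beta g_0^2$, we obtain
\[
\|\mathcal R\|_{H^2(\Omega')}\le C_\ep k(1+D)^{1/2}\le C_\ep\tau k^2,\qquad \Omega'=(0,L+2\ep)\times(0,1-\ep/2).
\]
Put $\tilde u=u-\mathcal R/k_j^2$. By Eqs.~(\ref{kj}) and (\ref{coercive}),
\begin{equation}\label{helm}
\|\tilde u-u\|_{H^2(\Omega')}\le C_\ep\tau,\qquad\|(\Delta_\sigma+k^2)\tilde u\|_{L^2(\Omega')}\le C .
\end{equation}

\emph{Step 3: the transverse profile.} Let $\chi(x)$ fall from one to zero on $[L+\ep,L+2\ep]$. On $0<x<L+1$ expand
\[
\chi\tilde u=\sum_\xi v_\xi(y)\sin\xi x,\qquad \xi\in\frac{\pi}{L+1}\,\mathbb N .
\]
Then $v_\xi(0)=0$ and $v_\xi''+\eta^2v_\xi=r_\xi$, with $\eta^2=k^2-\sigma\xi^2$. Since the mode is slow, Eq.~(\ref{helm}) gives
\[
\sum_\xi\big(\|r_\xi\|^2+\xi^2\|v_\xi\|^2\big)\le C_\ep\tau^2k^2 .
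\]
We measure the size of a term by $\|v_\xi\|^2+k^{-2}\|v_\xi'\|^2$ on $(0,1-\ep)$, and distinguish three ranges of $\xi$.

The terms with $\xi>\sqrt\tau\,k$ have total size at most $C_\ep\tau$. For $v_\xi$ this is immediate. For $v_\xi'$, multiply the equation by $v_\xi$ and a cutoff in $y$, and use $\eta^2\le k^2$. For all other terms $\eta\ge k/2$. Variation of constants gives $v_\xi=A_\xi\sin\eta y$, up to errors of total size $C_\ep\tau^2$.

In the range $\sqrt{\tau k}<\xi\le\sqrt\tau\,k$, let $\eta'$ be an integer nearest to $\eta$. Then $\int_0^{1/2}\sin\eta y\,\sin\eta'y\,dy\ge c$. These terms therefore have total size at most $CS_1+C_\ep\tau^2$, where
\[
S_1(u)=\sum_{\sqrt{\tau k}<\xi\le\sqrt\tau k}\ \sum_{\eta'}\Big(\int_{y<1/2}\chi\,u\,\sin\xi x\,\sin\eta'y\,dx\,dy\Big)^2 .
\]
The inner sum runs over all integers $\eta'$ that occur as $\sigma$ varies in $I$, of which there are at most $C(1+\xi^2/k)$. Integration by parts in $x$ bounds each integral by $C_\ep D^{1/2}/\xi$. The windows all lie in one interval of bounded length about $k^2$, so Lemma \ref{avg} gives
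\[
\int_Id\sigma\sum_{j\in\W}S_1(u_j)\le C_\ep\sum_\xi\frac{1+\xi^2/k}{\xi^2}\le C_\ep\big[(\tau k)^{-1/2}+\sqrt\tau\,\big]\le C\ep .
\]

In the range $\xi\le\sqrt{\tau k}$ we have $|\eta-k|\le C\tau$. Let $A(x)=\sum A_\xi\sin\xi x$, summed over this range. Collecting the three ranges, we find on $\Omega_\ep$ that
\begin{equation}\label{profile}
\|u-A\sin ky\|^2+\|k^{-1}\partial_yu-A\cos ky\|^2\le C(\ep+S_1).
\end{equation}

\emph{Step 4: the longitudinal profile.} Put $\bar u(x)=2\int_0^1u\sin ky\,dy$. By Eq.~(\ref{profile}) and the Schwarz inequality on $1-\ep<y<1$, we may replace $A$ by $\bar u$ in Eq.~(\ref{profile}). On $(0,L)$ we have $\bar u=(4/L)\sum_p\hat u_pF_p$. Together with Eq.~(\ref{outside}) and $D\le\tau^2k^2$, this proves Eq.~(\ref{grad}) with $S=S_1+S_2$, where
\[
S_2(u)=\sum_{p\ne\ell}\hat u_p^2+\int_L^{L+\ep}\bar u^2\,dx .
\]

It remains to average $S_2$ by Lemma \ref{avg}. Since $|\bar u(x)|\le CD^{1/2}$, the integral contributes at most $C\ep$. Since $|\hat u_p|\le CD^{1/2}/p$, so do the terms with $p>1/\ep$. For $p\le1/\ep$ and $p\ne\ell$, we have $|E_j-k^2-e_p|\ge c$ throughout the window. By Eq.~(\ref{overlap}), these terms contribute at most $C_\ep k^{-2/11}\le C\ep$.
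\end{proof}

\begin{proof}[Proof of the theorem]
Let $N_s(\sigma)$ and $N_f(\sigma)$ be the numbers of slow and fast modes in the window. For a slow mode, Eqs.~(\ref{norms}) and (\ref{grad}) imply $1\le C(\hat u_\ell^2+S)$. Lemma \ref{avg} and Eq.~(\ref{Savg}) then give $\int_IN_s\,d\sigma\le C$.

Fast modes are excluded by the level-velocity argument of Refs.~\cite{hassell,lz}. For each branch, the integral of $E_j'-e_\ell'$ over the values of $\sigma$ at which $j\in\W$ is at most $2\delta$. Only $Ck^2$ branches can enter the window, because the branches increase. We have $e_\ell'\le C$ and $E_j'\ge0$, while $E_j'\ge\tau^2k^2/2$ for a fast mode. Hence
\[
\big(\tfrac12\tau^2k^2-C\big)\int_IN_f\,d\sigma\le Ck^2\delta+C\int_IN_s\,d\sigma ,
\]
and so $\int_IN_f\,d\sigma\le C\ep$.

Outside the window, $(E_j-k^2-e_\ell)^{-2}\le C\delta^{-2}/[1+(E_j-k^2)^2]$. Lemmas \ref{avg} and \ref{trial} therefore give
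\[
\int_Id\sigma\sum_{j\notin\W}c_{\ell j}^2\le C\delta^{-2}k^{-2/11}=C\ep .
\]
By Markov's inequality, for all $\sigma$ outside a set of measure $C\sqrt\ep$,
\[
N_f=0,\qquad\sum_{j\in\W}S(u_j)\le\sqrt\ep,\qquad\sum_{j\notin\W}c_{\ell j}^2\le\sqrt\ep .
\]
For such $\sigma$ the window is not empty, since $\sum_jc_{\ell j}^2\ge L/5$.

By Eq.~(\ref{grad}), every mode in the window has $k^{-1}\nabla_\sigma u_j$ within $C\ep^{1/4}$ of $\pm{\bf p}/\|{\bf p}\|$. Different modes have orthogonal gradients, so the window holds exactly one mode $u$.

Choosing its sign, we have $\hat u_\ell=\sqrt L/2+O(\ep^{1/4})$. On the other hand, $\|F_\ell\sin ky\|=\sqrt L/2+O(k^{-1})$, and $\|u\|\le1+O(k^{-2})$ by Eq.~(\ref{norms}). It follows that
\[
\|u-(2/\sqrt L)\,F_\ell\sin ky\|^2\le C\ep^{1/4}.
\]
Extending by oddness, undoing the stretching and renormalizing gives Eq.~(\ref{shape}), while Eq.~(\ref{kj}) gives Eq.~(\ref{freq}). By Eq.~(\ref{par}), $\ep$ is a fixed negative power of $k$, and no constant depends on $m$.

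Finally, $\sum_n|B_n|/n<\infty$. Hence for almost every $s$ the sum of $1/n$ over those $n$ with $s\in B_n$ is finite, and these $n$ have density zero.
\end{proof}

\section{Conclusions}

The bouncing-ball scars of the soap film do not depend on its being an ideal membrane. With the air included, and for any thickness, they are individual normal modes of almost every stretched stadium. This covers chaotic frames arbitrarily close to the one used in Ref.~\cite{arcos}. The air leaves the patterns sinusoidal but changes their frequencies, through both the dispersion relation and the reflection at the wire. When the air carries all the inertia, the frequencies in physical units are asymptotically
\[
\omega^2=\frac{T\pi^3}{2\varrho_ar^3}\Big[\Big(n-\frac1{24}\Big)^2+\Big(\frac{\ell}{sL}\Big)^2\Big]^{3/2}.
\]

The result has limits. It is asymptotic, and the exponent $\gamma$ given by the proof is small. It holds for almost every stretching, so it does not decide the case of a specified frame, such as the one with exactly circular caps. It says nothing about scars on isolated unstable orbits. The model also omits viscosity, the compressibility of the air, the meniscus, and the redistribution of liquid seen at large amplitudes \cite{boudaoud}. Whether the phase $\pi/24$ can be resolved in the presence of these effects is a question for experiment.

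\begin{thebibliography}{99}
\bibitem{heller} E. J. Heller, Phys. Rev. Lett. {\bf 53}, 1515 (1984).
\bibitem{arcos} E. Arcos, G. B\'aez, P. A. Cuatl\'ayol, M. L. H. Prian, R. A. M\'endez-S\'anchez and H. Hern\'andez-Salda\~na, ``Vibrating soap films: An analog for quantum chaos on billiards,'' arXiv:chao-dyn/9903002.
\bibitem{air} Y. Couder, J. M. Chomaz and M. Rabaud, Physica D {\bf 37}, 384 (1989); S. Kosgodagan Acharige, F. Elias and C. Derec, Soft Matter {\bf 10}, 8341 (2014).
\bibitem{ergodic} R. Markarian, S. Oliffson Kamphorst and S. Pinto de Carvalho, Commun. Math. Phys. {\bf 174}, 661 (1996); G. Del Magno and R. Markarian, \emph{ibid.} {\bf 233}, 211 (2003).
\bibitem{qe} P. G\'erard and E. Leichtnam, Duke Math. J. {\bf 71}, 559 (1993); S. Zelditch and M. Zworski, Commun. Math. Phys. {\bf 175}, 673 (1996).
\bibitem{bai} Y. Y. Bai, G. Hose, K. Stefa\'nski and H. S. Taylor, Phys. Rev. A {\bf 31}, 2821 (1985).
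\bibitem{physics} P. W. O'Connor and E. J. Heller, Phys. Rev. Lett. {\bf 61}, 2288 (1988); S. L\"ock, A. B\"acker and R. Ketzmerick, arXiv:1110.6307.
\bibitem{hassell} A. Hassell, Ann. of Math. {\bf 171}, 605 (2010).
\bibitem{liliu} H. Li and X. Liu, ``Physical-space scarring in generic Bunimovich stadia,'' arXiv:2606.02426.
\bibitem{lz} Z. Li and M. Zworski, ``Bouncing-ball modes in ergodic billiards,'' arXiv:2609.36501.
\bibitem{acoustics} H. G. Davies, J. Acoust. Soc. Am. {\bf 55}, 213 (1974); D. G. Crighton and D. Innes, Phil. Trans. R. Soc. Lond. A {\bf 312}, 295 (1984). These works treat edge reflection under fluid loading, and we do not claim priority for the phase itself.
\bibitem{kw} M. Kwa\'snicki, ``Spectral analysis of subordinate Brownian motions in half-line,'' arXiv:1006.0524.
\bibitem{kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, 1976), Chap.~VII. We use the fact that the nonzero eigenvalues and the eigenvectors of an analytic family of compact self-adjoint operators can be chosen analytic.
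\bibitem{simon} B. Simon, Proc. Amer. Math. Soc. {\bf 126}, 1409 (1998).
\bibitem{kkms} T. Kulczycki, M. Kwa\'snicki, J. Ma\l ecki and A. St\'os, Proc. London Math. Soc. {\bf 101}, 589 (2010).
\bibitem{bhw} N. Burq, A. Hassell and J. Wunsch, Proc. Amer. Math. Soc. {\bf 135}, 1029 (2007).
\bibitem{boudaoud} A. Boudaoud, Y. Couder and M. Ben Amar, Phys. Rev. Lett. {\bf 82}, 3847 (1999).
\end{thebibliography}

\end{document}
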